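\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{\tilde v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

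\title{Loops in the quivers of restricted simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all self-extensions of simple restricted modules over the restricted simple Lie algebras of Cartan type in characteristic $p\ge5$. The Witt, special and contact algebras have none. For every Hamiltonian algebra, exactly one simple module has a self-extension, and it is unique up to a scalar. For $p\ge7$, this completes the solution of the self-extension problem for all restricted simple Lie algebras, begun by Andersen and by Lin and Nakano.

A self-extension is detected by the action of nilpotent elements on an extreme weight space. We show that this action must vanish except for one highest weight. For that weight we find the extension among differential operators of middle order.
\end{abstract}

\maketitle
\tableofcontents

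\section{Introduction}

The $\Ext$-quiver of a finite-dimensional algebra records the extensions between its simple modules. Its \emph{loops} correspond to self-extensions, that is, to first-order deformations of simple modules. Over an algebraically closed field, algebras of finite global dimension have no loops, by work of Lenzing and Igusa \cite{Le,Ig}.

The restricted enveloping algebra $u(\g)$ of a restricted simple Lie algebra has infinite global dimension. Nevertheless, Andersen \cite{An} showed that its quiver has no loops if $\g$ is of classical type and the characteristic $p$ is odd. For $p\ge7$, the remaining restricted simple Lie algebras are those of \emph{Cartan type} \cite{BW,PS}:
\[
W(n)\ (n\ge1),\qquad S(n)\ (n\ge3),\qquad H(2r),\ K(2r+1)\ (r\ge1).
\]
The study of their quivers is Problem~4 of Benkart and Feldvoss \cite{BF}. As recorded there, Lin and Nakano \cite{LN} excluded loops in types $W$ and $S$. The whole quiver of $W(1)$ is known \cite{BNW}.

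Recently, Ma \cite[Corollary 5.24]{Ma} excluded loops at the trivial and the exceptional simple modules in all four families. All other simple modules are induced. For these, he shows that a self-extension would have to have positive internal degree, and leaves open whether any exist. The purpose of this article is to decide this question.

\subsection{The classification of loops}
Let $k$ be algebraically closed of characteristic $p\ge5$. Consider the Poisson algebra
\[
\cO=k[x_1,\dots,x_r,y_1,\dots,y_r]/(x_i^p,y_i^p),\qquad
\{F,G\}=\sum_i(F_{y_i}G_{x_i}-F_{x_i}G_{y_i}).
\]
The Lie algebra $H(2r)\subseteq\cO/k$ is spanned by the nonconstant monomials other than the one of top degree. Its quadratic elements form $\mathfrak{sp}_{2r}$. An $\mathfrak{sp}_{2r}$-module $V$ gives rise to the \emph{tensor module} $\cO\otimes V$ \cite{Sh1}, with action
\begin{equation}\label{tensor}
F(f\otimes w)=\{F,f\}\otimes w+\tfrac12\sum_{\xi,\xi'}F_{\xi\xi'}f\otimes(\xi\xi')w,
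\end{equation}
where $\xi,\xi'$ run through the $2r$ variables. Write $\cO_j$ for the part of $\cO$ of degree $j$, and put
\[
N=r(p-1),\qquad L_*=\cO\otimes\cO_{N-1}.
\]

\begin{thm}\label{main}
Let $\g$ be a restricted simple Lie algebra of Cartan type over $k$. The $H(2r)$-module $L_*$ is simple and restricted, and for every simple $u(\g)$-module $L$ we have
\[
\dim\Ext^1_{u(\g)}(L,L)=
\begin{cases}
1&\text{if $\g=H(2r)$ and $L\cong L_*$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

The new cases are $H$ and $K$. We include $W$ and $S$, since the method treats them in a few lines.

\begin{ex}
For $H(2)$, the module $\cO_{N-1}$ is the simple $\mathfrak{sl}_2$-module of highest weight $p-2$, so $\dim L_*=p^2(p-1)$. For $p=5$ we obtain a non-split self-extension of a simple module of dimension $100$ over a simple Lie algebra of dimension $23$.
\end{ex}

Together with the classification and Andersen's theorem, both quoted above, Theorem \ref{main} gives the following.

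\begin{cor}
Let $p\ge7$ and let $\g$ be a finite-dimensional restricted Lie algebra which is simple as a Lie algebra. The quiver of $u(\g)$ has a loop if and only if $\g$ is Hamiltonian. In that case it has exactly one.
\end{cor}

\begin{rem}
For $p=5$ there is one further restricted simple Lie algebra, the Melikyan algebra. We do not treat it.
\end{rem}

\subsection{Notations and conventions}
We refer to \cite{SF} for the following descriptions. Each algebra is graded by a lattice $\Gamma$, compatibly with its $p$-map. Standard basis vectors are denoted by $\ep_i$, and $|a|=\sum a_i$.

\begin{itemize}
\item $W(n)$ consists of the derivations of $k[x_1,\dots,x_n]/(x_i^p)$. Its subalgebra $S(n)$ is spanned by the elements $D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$. Here $\Gamma=\Z^n$ and $\deg x^a\partial_i=a-\ep_i$. We put $h_i=x_i\partial_i$.
\item For $H(2r)$ we take $\Gamma=\Z^r\oplus\Z$ and $\deg x^ay^b=(a-b,|a|+|b|-2)$. We call $a-b$ the \emph{weight} and put $z_i=x_iy_i$.
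\item $K(2r+1)$ is $\cO[t]/(t^p)$, with the top monomial omitted if $p\mid r+2$. The bracket is
\[
[F,G]=\Delta(F)G_t-\Delta(G)F_t+\{F,G\},\qquad \Delta=2-\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i}).
\]
Here $\Gamma=\Z^r\oplus\Z$ and $\deg x^ay^bt^c=(a-b,|a|+|b|+2c-2)$.
\end{itemize}

In all cases $\ft=\g_0$ is a torus. It acts on $\g_\gamma$ by $\bar\gamma$, for an additive map $\Gamma\to\ft^*$, $\gamma\mapsto\bar\gamma$. The \emph{standard degree} of $\gamma$ is $|\gamma|$ in types $W,S$ and the last coordinate of $\gamma$ in types $H,K$. The corresponding components are written $\g_{[d]}$. Thus $\g_{[0]}$ is $\mathfrak{gl}_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2r}$ or $\mathfrak{sp}_{2r}\oplus kt$.

Every simple $u(\g)$-module $L$ admits a $\Gamma$-grading, cf.\ \cite{GG}, and we fix one. Let $L\la\mu\ra$ be $L$ with all degrees increased by $\mu$. Let $\cE_\mu(L)$ be the space of classes of graded extensions
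\begin{equation}\label{ext}
0\to L\la\mu\ra\to E\to L\to0.
\end{equation}
Then $\Ext^1_{u(\g)}(L,L)=\bigoplus_{\mu\in\Gamma}\cE_\mu(L)$.

\subsection{Roadmap}
Section \ref{tools} lists four propositions and deduces Theorem \ref{main} from them. Sections \ref{prep} and \ref{lines} confine $\mu$ to a single line in $\Gamma$. Section \ref{SK} disposes of types $S$ and $K$. Section \ref{Hobs} shows that type $H$ has at most one loop, and Section \ref{loop} constructs it. Two calculations are deferred to the appendices.

\section{The main tools and the proof of Theorem \ref{main}}\label{tools}

\subsection*{Outline of the proof}
An extension of degree $\mu$ is determined by its restriction to a face of the support of $L$ parallel to $\mu$. This face is a module over the subalgebra $\bigoplus_{\gamma\in\Q\mu}\g_\gamma$, whose simple modules usually have no self-extensions. In the special case $\g=W(n)$, this is already the whole proof.

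In the other types one direction remains. There the extension is encoded by a linear form $\chi$ on $\g_\mu$. Relations satisfied by the highest vector of $L$ give linear equations for $\chi$, and we solve these equations.

\subsection{Main tools}
Let $L$ be a simple $u(\g)$-module.

\begin{prop}[See Section \ref{lines}]\label{reduce}
We have $\cE_\mu(L)=0$, except possibly in the following cases:
\begin{enumerate}
\item[(S)] $\g=S(n)$ and $\mu=(m,\dots,m)$ with $1\le m\le p-2$;
\item[(H)] $\g=H(2r)$ and $\mu=(0,2m-2)$ with $m\ge2$;
\item[(K)] $\g=K(2r+1)$ and $\mu=(0,2mp)$ with $m\ge1$.
\end{enumerate}
\end{prop}

\begin{prop}[See Section \ref{SK}]\label{vanish}
In cases \textup{(S)} and \textup{(K)} we have $\cE_\mu(L)=0$.
\end{prop}

For $H(2r)$, let $\Lambda\in\mathbb F_p^r$ list the eigenvalues of $z_1,\dots,z_r$ on the lexicographically highest weight space of $L$. It determines $L$, see Section \ref{SK}.

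\begin{prop}[See Section \ref{Hobs}]\label{upper}
In case \textup{(H)}, suppose that $\cE_\mu(L)\ne0$. Then $m=2$, $\Lambda=(-2,\dots,-2,-3)$ and $\dim\cE_\mu(L)=1$.
\end{prop}

\begin{prop}[See Section \ref{loop}]\label{exist}
The module $L_*$ is simple and restricted, and it has a non-split restricted self-extension.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Propositions \ref{reduce} and \ref{vanish} exclude loops in types $W$, $S$ and $K$. By Propositions \ref{reduce} and \ref{upper}, the quiver of $u(H(2r))$ has at most one loop. By Proposition \ref{exist}, it has one at $L_*$. \qed

\section{Preparations}\label{prep}

An additive map $\ell\colon\Gamma\to\mathbb R$ gives a decomposition $\g=\fn^-\oplus\fl\oplus\fn^+$ according to the sign of $\ell$. For a graded module $M$, let $M^\ell$ be the sum of the nonzero components on which $\ell$ is maximal. Part (a) below is the graded analogue of Smith's theorem \cite{Sm}.

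\begin{lem}\label{top}
\begin{enumerate}
\item[(a)] $L^\ell$ is a simple $\fl$-module, and it is the space of $\fn^+$-invariants of $L$.
\item[(b)] If $\ell(\mu)=0$, then $E\mapsto E^\ell$ defines an injective linear map $\cE_\mu(L)\to\cE_\mu(L^\ell)$.
\item[(c)] If $\ell(\mu)=0$ and $\cE_\mu(L)\ne0$, then $\bar\mu=0$ and $\mu$ lies in the group generated by the degrees of $\fl$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $\fn^+L^\ell=0$. If $w\ne0$ is homogeneous and $\fn^+w=0$, then $L=u(\fn^-)u(\fl)w$. Hence $w\in L^\ell$ and $L^\ell=u(\fl)w$.

(b) Suppose that $C$ is a graded $\fl$-stable complement to $L^\ell\la\mu\ra$ in $E^\ell$. The submodule $u(\g)C=u(\fn^-)C$ meets $E^\ell$ in $C$. So it does not contain $L\la\mu\ra$, and it is a complement to $L\la\mu\ra$.

(c) For $c\in\ft^*$, the homogeneous vectors $w$ on which $\ft$ acts by $\overline{\deg w}+c$ span a direct summand of any graded module. The values of $c$ for $L$ and $L\la\mu\ra$ differ by $\bar\mu$, so $\bar\mu=0$. Similarly, a graded $\fl$-module decomposes along the cosets of the group generated by the degrees of $\fl$. Now apply (b).
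\end{proof}

Taking $\ell$ injective gives $\cE_0(L)=0$, because $u(\ft)$ is semisimple. From now on $\mu\ne0$, and we choose $\ell$ with kernel $\Gamma\cap\Q\mu$. Thus
\[
\fl=\bigoplus_{\gamma\in\Q\mu}\g_\gamma.
\]

\section{Reduction to a line}\label{lines}

\subsection{Subalgebras of depth one}

\begin{setup}\label{depth}
Suppose that $\fl=\bigoplus_{j\ge-1}\fl_j$, where $\fl_j$ has degree $j\alpha$, $\bar\alpha\ne0$ and $\fl_{-1}=k\partial$. Let $M=L^\ell$, with vector $v$ of top degree. By Lemma \ref{top}(c), we may assume that $\mu=mp\alpha$ with $0\ne m\in\Z$.
\end{setup}

The module $M$ is spanned by the $\partial^iv$ with $i<p$. So $M$ and $M\la\mu\ra$ have disjoint supports, and $v$ has a unique homogeneous lift $\tv\in E^\ell$. If $\fl_{>0}\tv=0$, then the vectors $\partial^i\tv$ span a complement to $M\la\mu\ra$. Therefore
\begin{equation}\label{split}
\fl_{>0}\tv=0\quad\Longrightarrow\quad E\text{ splits}.
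\end{equation}
For $m<0$, the hypothesis holds for degree reasons.

We say that $\fl$ is of \emph{Witt type} if $\fl\cong W(1)\ltimes(k[x]/(x^p)\otimes\fa)$ with $\fa$ abelian, where $e_j=x^{j+1}\partial$ and $x^j\otimes\fa$ lie in $\fl_j$. For $\fa=0$, the next lemma is contained in \cite{LN,BNW}.

\begin{lem}\label{witt}
If $\fl$ is of Witt type, then $\fl_{>0}\tv=0$.
\end{lem}

\begin{proof}
Since $\fl_j=0$ for $j\ge p$, only $m=1$ needs an argument. For $\lambda\in k$ and $\theta\in\fa^*$, let $\fl$ act on $F=k[x]/(x^p)$ by
\[
e_jx^i=(i+\lambda(j+1))x^{i+j},\qquad (x^j\otimes a)x^i=\theta(a)x^{i+j}.
\]
Choose $\lambda,\theta$ so that $x^{p-1}$ has the same $\ft$-weight as $v$. Then $M$ is the simple quotient of $F$. Let $m_j$ be the image of $x^{j-1}$ in $M\la\mu\ra$, so that $\fl_j\tv\subseteq km_j$ for $j\ge1$. Note that $\fl_1$ and $e_2$ generate $\fl_{>0}$.

If $\theta=0$ and $\lambda=1$, then $m_j=0$ for $j<p$, and we are done. If $\theta=0$ and $\lambda=0$, then $m_1=0$, so $\fl_1\tv=0$. It follows that $e_1^{p-2}e_2\tv=((\operatorname{ad}e_1)^{p-2}e_2)\tv=0$. As $e_1^{p-2}m_2\ne0$, we get $e_2\tv=0$.

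If $\theta\ne0$, we may replace each $e_j$ by $e_j+(j+1)x^j\otimes a$. This gives another copy of $W(1)$ and changes $\lambda$ to $\lambda+\theta(a)$. So it remains to treat $\lambda\notin\{0,1\}$, in which case $F$ is simple.

Write $e_j\tv=\beta_jm_j$, with $\beta_{p-1}=\beta_p=0$. For $1\le i<j$ and $i+j\le p$ we have
\[
(j-i)\beta_{i+j}=(j-1+\lambda(i+1))\beta_j-(i-1+\lambda(j+1))\beta_i.
\]
The equations with $i=1$ express all $\beta_j$ through $\beta_1$ and $\beta_2$. The equation for $(i,j)=(2,3)$ then becomes
\[
\lambda(\lambda-1)\bigl((2\lambda-1)\beta_2-(3\lambda-1)\beta_1\bigr)=0.
\]
This condition is nontrivial. Hence $(\beta_j)$ is a multiple of the solution $\beta^0_j=\lambda(j+1)-1$. Since $\beta^0_{p-1}=-1$, all $\beta_j$ vanish.

Finally, $[e_1,[e_1,x\otimes a]]=2[e_2,x\otimes a]$, so $e_1^2-2e_2$ kills $(x\otimes a)\tv$. But $(e_1^2-2e_2)m_1=4\lambda(\lambda-1)m_3\ne0$. Thus $(x\otimes a)\tv=0$.
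\end{proof}

\subsection{Proof of Proposition \ref{reduce}}
Suppose first that $\fl$ has degrees on both sides of $0$. Then either $\fl\subseteq\g_{[0]}$, or $\fl$ contains one of the elements $\partial_i$, $x_i$, $y_i$, $1$ of negative standard degree.

If $\fl\subseteq\g_{[0]}$, then $\fl=\g_{-\alpha}\oplus\ft\oplus\g_\alpha$ for a root $\alpha$. Setup \ref{depth} applies to both $\alpha$ and $-\alpha$. So we may assume that $m<0$, and $E$ splits.

If $\fl$ contains $\partial_i$ or $x_i$, then it is of Witt type, with the following data ($l\ne i$ is fixed and $j\ge-1$):
\[
\begin{array}{c|c|c|c}
\g&x&\pm e_j&\fa\\\hline
W(n)&x_i&x_i^{j+1}\partial_i&\operatorname{span}\{h_{i'}:i'\ne i\}\\
S(n)&x_i&D_{il}(x_i^{j+1}x_l)&\operatorname{span}\{h_{i'}-h_l:i'\ne i\}\\
H(2r)&y_i&x_iy_i^{j+1}&\operatorname{span}\{z_{i'}:i'\ne i\}\\
K(2r+1)&y_i&x_iy_i^{j+1}&\operatorname{span}\{t+z_i,\ z_{i'}:i'\ne i\}
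\end{array}
\]
The case of $y_i$ is symmetric. So $E$ splits by Lemma \ref{witt} and \eqref{split}. If $1\in\fl$, then Setup \ref{depth} applies with $\alpha=(0,2)$, and we are left with case (K).

Now suppose that all degrees of $\fl$ lie on one side of $0$. Then $L^\ell$ is one-dimensional. A non-split extension therefore requires $\g_\mu\ne0$, as well as $\bar\mu=0$.

In type $W$, the entries of $\mu$ lie in $[-1,p-1]$ and are divisible by $p$, contradicting $\mu\neq0$. In type $S$ they are congruent to each other modulo $p$. At most one of them equals $-1$, and at least two are at most $p-2$. This gives case (S). In types $H$ and $K$, the weight of $\mu$ has entries in $[1-p,p-1]$ which are divisible by $p$, so it is zero. For $H$ this gives case (H), and for $K$ it is the line through $1$ considered above. \qed

\section{Obstructions in special and contact type}\label{SK}

\subsection{Setting the stage}\label{stage}
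Assume that we are in case (S), (H) or (K). Let $\fl_{>0}$ be the part of $\fl$ of positive standard degree. Up to scalars, there is a unique $0\neq v\in L$ killed by $\fn^+\oplus\fl_{>0}$. Let $v^*\in L^*$ be the homogeneous form with $v^*(v)=1$. Let $\tv\in E$ be the homogeneous lift of $v$, and let $v'$ be the copy of $v$ in $L\la\mu\ra$. We define $\chi\in\g_\mu^*$ by
\[
X\tv=\chi(X)v'.
\]
In cases (S) and (H) we have $L^\ell=kv$. So $E\mapsto\chi$ is an injective linear map, by Lemma \ref{top}(b). If we view $E$ as a module over the dual numbers, then $\chi(X)$ records the trace of the nilpotent element $X$ on $E^\ell$. Detecting loops by such traces goes back to \cite{Le,Ig}.

\begin{lem}\label{orth}
Let $a,b\in U(\g)$ satisfy $av=0$ and $v^*\circ b=0$. Then $ba\tv$ has no component along $v'$. In particular, let $X\in\fn^+$ and $Y\in\g$ be homogeneous with degrees adding up to $\mu$. If $Yv=0$ and $v^*\circ X=0$, then $\chi([X,Y])=0$.
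\end{lem}

\begin{proof}
The vector $a\tv$ lies in $L\la\mu\ra$, where $v^*$ computes the component along $v'$. For the second statement, use $X\tv=0$.
\end{proof}

The hypotheses can be checked in a convenient model. Let $Z$ be a graded module with a one-dimensional component $kv$ which is killed by $\fn^+\oplus\fl_{>0}$ and has the same $\ft$-weight as $v\in L$. Then $U(\g)v\subseteq Z$ and $L$ are quotients of the same Verma module, which has a unique maximal graded submodule. So $L$ is determined by this weight and is a quotient of $U(\g)v$. Hence relations $av=0$ and $v^*\circ b=0$ pass from $Z$ to $L$.

In this section we use $Z=u(\g)\otimes_{u(\g_{[\ge0]})}V$. Here $V$ is a simple restricted $\g_{[0]}$-module with highest vector $v_0$, whose weight is chosen so that $v$ has the required weight.

\subsection{The special algebras}
Choose $\ell$ with $\ell(\ep_2)<0$ and $\ell(\ep_{i+1})<p\,\ell(\ep_i)$ for $i\ge2$. Then $\ell(\ep_1)>0$ and $v=(\partial_2\cdots\partial_n)^{p-1}\otimes v_0$. Measured from $\deg v$, the degrees of $Z$ are sums of the vectors $-\ep_1$, $\ep_i$ and $\ep_i-\ep_{i-1}$ for $i\ge2$. This has three consequences:
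\begin{itemize}
\item $\g_\gamma v=0$ if $\gamma_1>0$;
\item $v^*\circ\g_\gamma=0$ if $\gamma_i+\dots+\gamma_n>0$ for some $i\ge2$;
\item the component of $Z$ of degree $\deg v+\ep_2$ is one-dimensional.
\end{itemize}

Put $\Pi=x_1\cdots x_n$, so that $\g_\mu=\Pi^m\ft$. For $2\le i<j$, Lemma \ref{orth} applies to $X=x_i^{m+1}\partial_j$ and $Y=x_j(\Pi/x_i)^m\partial_i$. It gives $\chi(\Pi^m(h_i-h_j))=0$. Hence there is $\kappa\in k$ with $\chi(\Pi^m\sum c_ih_i)=\kappa c_1$.

The elements $Y=x_2(c_1h_1+c_2h_2+c_3h_3)$ with $c_1+2c_2+c_3=0$ form a plane in $\g_{\ep_2}$. So some $Y\ne0$ of this form kills $v$. Apply Lemma \ref{orth} with $X=(\Pi^m/x_2)h$, first for $h=h_1-h_3$ and then for $h=mh_1-(m+1)h_2$. We obtain $\kappa c_2=0$ and $\kappa(mc_2-c_1)=0$. Since $(c_1,c_2)\ne(0,0)$, we conclude that $\chi=0$.

\subsection{The contact algebras}
Choose $\ell$ with $\ell(\ep_1)\gg\dots\gg\ell(\ep_r)>0$. The algebra $\fl$ is spanned by the monomials $z^wt^j$ in $\g$. For polynomials $f,g$ in $t$,
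\[
[z^wf,z^{w'}g]=2z^{w+w'}\bigl((1-|w|)fg'-(1-|w'|)f'g\bigr).
\]
Thus $\fl=\fw\ltimes\fj$, where $\fw$ is spanned by the monomials with $|w|\le1$ and $\fj$ by those with $|w|\ge2$. The ideal $\fj$ lies in $\fl_{>0}$, so it kills $L^\ell$.

The subalgebra $\fw$ is of Witt type. Lemma \ref{witt}, applied to $\fw$, gives $\fw_{>0}\tv=0$. Consequently $\fj\tv$ is a graded $\fl_{>0}$-submodule of $L^\ell\la\mu\ra$. If it is nonzero, it contains $v'$. By \eqref{split}, it therefore suffices to prove that
\begin{equation}\label{Kgoal}
\chi(z^wt^j)=0\quad\text{whenever } z^wt^j\in\g,\ |w|\ge2,\ |w|+j=mp+1.
\end{equation}

In $Z$ we have $v=(x_1\cdots x_r)^{p-1}\otimes v_0$, the product being taken in $u(\g)$. Write $\partial$ for the element $1\in\g$. Let $\varphi$ and $\psi$ be the additive functions on $\Gamma$ whose values on $\deg x^ay^bt^c$ are $2(|a|+c-1)$ and $2(|b|+c-1)$. By the PBW theorem, $\varphi$ attains its maximum on $Z$ at $v$, and $\psi$ attains its minimum at $\partial^{p-1}v$.

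The first fact shows that $y_it^c$ kills $v$ for $c\ge2$. Let $X$ be a monomial of degree at least $2$ in the variables $y$. The second fact shows that $XZ$ has no component along $\partial^{p-1}v$. The same holds for $\partial^{p-1}XZ$, because $\operatorname{ad}\partial=2\partial_t$ preserves the degree in $y$. Hence $v^*\circ X=0$.

Now let $|w|=(m-1)p+2$ and $w_i\le p-2$. For $c\in\{2,3\}$, apply Lemma \ref{orth} to $X=x_iz^wt^{p-1-c}$ and $Y=y_it^c$. This gives
\begin{equation}\label{Krel}
\bigl(2c(1-|w|)+1\bigr)\chi(z_iz^wt^{p-2})=(w_i+1)\chi(z^wt^{p-1}).
\end{equation}

We deduce \eqref{Kgoal}. Suppose first that $j\le p-2$, so that $|w|\ge3$. If $|w|\ge4$, write $w=w'+w''$ with $|w'|=2$. Then $z^wt^j$ is a multiple of $[z^{w'},z^{w''}t^{j+1}]$, and $[\fj,\fj]$ kills $\tv$. If $|w|=3$, then $m=1$ and $j=p-2$, and we subtract the two equations \eqref{Krel}.

Suppose finally that $j=p-1$. If all $w_i$ were equal to $p-1$, then $p$ would divide $r+2$, and $z^wt^{p-1}$ would not lie in $\g$. So \eqref{Krel} applies, and its left side vanishes by the previous paragraph. This proves Proposition \ref{vanish}. \qed

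\section{Obstructions in Hamiltonian type}\label{Hobs}

\subsection{A first-order contravariant form}
We are in case (H) and keep the notation of Section \ref{stage}. Choose $\ell(\ep_1)\gg\dots\gg\ell(\ep_r)>0$. Then $\fl$ is abelian, and $\g_\mu$ is spanned by the $z^w\in\g$ with $|w|=m$.

As a model we use $\cO\otimes V$, with $V$ simple restricted and
\[
v=\omega\otimes v_0,\qquad\omega=(x_1\cdots x_r)^{p-1}.
\]
We write $f\cdot w$ for multiplication of $w\in\cO\otimes V$ by a function $f$. Formula \eqref{tensor} gives $F(f\cdot w)=f\cdot Fw+\{F,f\}\cdot w$ and
\begin{equation}\label{onv}
(x^ay^b)v=0\ \text{ if }|a|\ge2,\qquad (x_jy^b)v=\sum_ib_i\,y^{b-\ep_i}\cdot(x_jy_i)v.
\end{equation}
Here $(x_jy_i)v=0$ for $j<i$, and $z_iv=\Lambda_iv$.

The exchange $x_i\leftrightarrow y_i$ defines an anti-automorphism $\tau$ of $U(\g)$. It fixes $U(\fl)$ and swaps $\fn^+$ and $\fn^-$. For $a,b\in U(\g)$, let $\la a,b\ra$ be the coefficient of $v'$ in $\tau(a)b\tv$. This is the first-order term of the contravariant form of Shapovalov and Jantzen, cf.\ \cite{Ja}.

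The coefficients of $\tv$ and $v'$ in $c\tv$ depend only on the projection of $c\in U(\g)$ to $U(\fl)$ along $\fn^-U(\g)+U(\g)\fn^+$. So they do not change if we replace $c$ by $\tau(c)$. Hence $\la\ ,\ \ra$ is symmetric, and $av=0$ implies $v^*\circ\tau(a)=0$ on $L$. Lemma \ref{orth} now reads
\begin{equation}\label{null}
av=bv=0\quad\Longrightarrow\quad\la a,b\ra=0.
\end{equation}

Let $\gamma\in\Z^r$ be lexicographically positive, with positive and negative parts $\gamma^\pm$. Put $Y=x^{\gamma^-}y^{\gamma^+}$ and $d=\gamma^++\gamma^-+c+c'$, where $c,c'\in\mathbb N^r$, $|d|=m+1$ and all $d_i\le p-1$. Computing one Poisson bracket gives
\begin{equation}\label{mono}
\la Yz^c,Yz^{c'}\ra=-\sum_i\gamma_id_i\,\chi(z^{d-\ep_i}).
\end{equation}
By \eqref{onv} and \eqref{null}, this sum vanishes if $|\gamma^-|+|c|\ge2$ and $|\gamma^-|+|c'|\ge2$.

The next lemma involves only one pair of variables. It is proved in Appendix \ref{gram}.

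\begin{lem}\label{one}
\begin{enumerate}
\item[(a)] If $m=2$ and $\chi(z_i^2)\ne0$, then $\Lambda_i=-3$.
\item[(b)] If $m=3$, then $\chi(z_i^3)=0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{high}
If $m\ge3$, then $\chi=0$.
\end{lem}

\begin{proof}
Let $m\ge4$ and $z^w\in\g_\mu$. Choose $i$ with $w_i\le p-2$, and write $w=c+c'$ with $|c|,|c'|\ge2$. Then \eqref{mono} with $\gamma=\ep_i$ gives $\chi(z^w)=0$.

Let $m=3$. By Lemma \ref{one}(b), we may assume that $w_i,w_j\ge1$ for some $i<j$. Put $d=w+\ep_j$. Taking $\gamma=\ep_i-\ep_j$ and then $\gamma=\ep_i-2\ep_j$, we see that $d_i\chi(z^{d-\ep_i})$ equals both $d_j\chi(z^w)$ and $2d_j\chi(z^w)$. So $\chi(z^w)=0$.
\end{proof}

\subsection{The quadratic case}
Let $m=2$ and put $s_i=\chi(z_i^2)$. Apply \eqref{mono} with $\gamma=\ep_i-2\ep_j$ for $i<j$, and with $\gamma=\ep_1-\ep_j-\ep_r$ for $1<j<r$. We obtain
\begin{equation}\label{shape}
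\chi(z_iz_j)=s_j/4\quad(i<j),\qquad s_j=0\quad(1<j<r).
\end{equation}

\begin{lem}\label{two}
Let $i<j$. Put $s=s_i$, $q=s_j/4$ and $n=\Lambda_i-\Lambda_j$. Then:
\begin{enumerate}
\item[(a)] $\Lambda_j^2s+\Lambda_i(3\Lambda_i-2\Lambda_j)q=0$;
\item[(b)] $n(n-1)(n-2)\bigl((n+4)s-4(n-1)q\bigr)=0$;
\item[(c)] if $\Lambda_j=0$ and $q=0$, then $(4\Lambda_i+1)s=0$;
\item[(d)] if $j=i+1$ and $n=0$, then $q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $1,2$ for $i,j$, and put $e=x_1y_2$ and $f=\tau(e)=x_2y_1$. Then $\{e,f\}=z_1-z_2$ and $\{f,y_2\}=-y_1$. Note that $x_1y_2^2\in\fn^+$. In each part we apply \eqref{null}, using \eqref{onv} to check that the elements kill $v$ and \eqref{mono} to evaluate the form.

(a) The element $a=y_2(2\Lambda_2z_1-\Lambda_1z_2)$ kills $v$, and $\la a,a\ra$ is $-4$ times the stated expression.

(b) Let $Y_0=x_2y_1^2$, $Y_1=y_1(z_1-2z_2)$ and $Y_2=y_2(z_2-2z_1)$. Then
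\[
Y_0v=2y_1\cdot fv,\qquad Y_1v=2n\,y_1\cdot v-2y_2\cdot fv,\qquad Y_2v=-2n\,y_2\cdot v.
\]
So the element $a=n(n-1)Y_0-nfY_1+f^2Y_2$ of $U(\g)$ kills $v$. We have $\{e,Y_0\}=Y_1$, $\{e,Y_1\}=2Y_2$ and $\{e,Y_2\}=3x_1y_2^2$. It follows that $ea\tv=0$, and therefore
\[
\la a,a\ra=n(n-1)\la Y_0,a\ra=n(n-1)\bigl(n(n-1)N_0-nN_1+2N_2\bigr),
\]
where $N_l=\la Y_l,Y_l\ra$. Now substitute $N_0=s-4q$, $N_1=-3s-8q$ and $N_2=-4s-4q$.

(c) Let $A=y_1z_1$, $B=y_1z_2$ and $G=y_2z_1$. Then
\[
Av=2\Lambda_1y_1\cdot v,\qquad Bv=y_2\cdot fv,\qquad fGv=\Lambda_1(y_2\cdot fv-y_1\cdot v).
\]
So $a=2\Lambda_1B-A-2fG$ kills $v$. We have $\{e,A\}=-2G$, $\{e,B\}=G-y_2z_2$ and $\la G,G\ra=-s$. These give
\begin{gather*}
\la A,A\ra=-3s,\qquad\la A,B\ra=\la B,B\ra=0,\\
\la A,fG\ra=2s,\qquad\la B,fG\ra=-s,\qquad\la fG,fG\ra=-(\Lambda_1+1)s.
\end{gather*}
Hence $\la a,a\ra=(4\Lambda_1+1)s$.

(d) Here $e$ is a simple root vector and $V$ is simple, so $fv=0$. The monomial $x_2^2y_1y_2$ kills $v$ too, and $\la f,x_2^2y_1y_2\ra=-2q$.
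\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Suppose that $\chi\ne0$. Then $m=2$ by Lemma \ref{high}. For $r=1$, we conclude by Lemma \ref{one}(a). Let $r\ge2$.

Assume that $s_1\ne0$, so that $\Lambda_1=-3$. If $s_2\ne0$, then $\Lambda_2=-3$, contradicting Lemma \ref{two}(d). So $s_2=0$, and Lemma \ref{two}(a) gives $\Lambda_2=0$. Parts (b) and (c) now give $60s_1=0$ and $11s_1=0$, a contradiction.

Thus $s_1=0$. By \eqref{shape}, $\chi$ is determined by $s_r$, so $\dim\cE_\mu(L)=1$. Since $s_r\ne0$, we have $\Lambda_r=-3$. For $i<r$, Lemma \ref{two}(a) with $j=r$ gives $\Lambda_i\in\{0,-2\}$. If $\Lambda_i=0$, then $n=3$, and part (b) gives $48q=0$, which is false. Hence $\Lambda_i=-2$. \qed

\section{From differential operators to a loop}\label{loop}

Let $\g=H(2r)$. We use the following theorem of Shen \cite{Sh3}, see also \cite{HZ}.

\begin{thm}\label{shen}
Let $V$ be a simple restricted $\mathfrak{sp}_{2r}$-module whose highest weight is neither zero nor fundamental. Then $u(\g)\otimes_{u(\g_{[\ge0]})}V$ is simple.
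\end{thm}

In characteristic zero, differential operators are a known source of non-split extensions of tensor modules, cf.\ \cite{DO}. In characteristic $p$, the symbols of two different orders can form isomorphic modules.

\begin{proof}[Proof of Proposition \ref{exist}]
The space $\cD=\End_k(\cO)$ is a restricted $\g$-module under the commutator. It is free over $\cO$ on the monomials in the partial derivatives with exponents less than $p$. Let $\cD_j$ be the submodule of operators of order at most $j$. The Leibniz rule, together with the self-duality of the natural $\mathfrak{sp}_{2r}$-module, gives
\[
\cD_j/\cD_{j-1}\cong\cO\otimes\cO_j.
\]
In particular, $L_*$ is restricted.

By Lemma \ref{trunc}, $V=\cO_{N-1}$ is simple with highest weight $(p-1,\dots,p-1,p-2)$. This is neither zero nor fundamental. Evaluation at the origin induces a map from $L_*$ to the module coinduced from $V$. The map is injective, because every nonzero submodule of $L_*$ meets $1\otimes V$. By dimension it is bijective. So $L_*$ is dual to the module induced from $V^*\cong V$, and it is simple by Theorem \ref{shen}.

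Let $\int\colon\cO\to k$ be the coefficient of the top monomial. The form $\int fg$ is symmetric, nondegenerate and $\g$-invariant. It gives $\cO_{N+1}\cong\cO_{N-1}^*\cong\cO_{N-1}$, so $\cO\otimes\cO_{N+1}\cong L_*$.

Transposition with respect to this form commutes with the action of $\g$ on $\cD$. It acts on $\cD_j/\cD_{j-1}$ by $(-1)^j$. Let $\cD^-\cong\bigwedge^2\cO$ be the module of skew operators, and set
\[
E=(\cD^-\cap\cD_{N+1})/(\cD^-\cap\cD_{N-3}).
\]
Since $N$ is even, there is an exact sequence
\[
0\to\cO\otimes\cO_{N-1}\to E\to\cO\otimes\cO_{N+1}\to0.
\]
Thus $E$ is a restricted self-extension of $L_*$.

Both outer terms have highest weight $\nu=(2p-2,\dots,2p-2,2p-3)$, attained by $\omega\otimes\omega/x_r$ and by $\omega\otimes\omega y_r$. The $\nu$-weight space of $\bigwedge^2\cO$ has basis $\omega\wedge\omega/x_r$, $\omega\wedge\omega y_r$. So it is the $\nu$-weight space of the subquotient $E$, where it is killed by $\fn^+$. From $\{z_r^2,\omega\}=0$ and $\{z_r^2,\omega/x_r\}=-4\omega y_r$ we get
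\[
z_r^2\,(\omega\wedge\omega/x_r)=-4\,\omega\wedge\omega y_r\ne0.
\]
On the other hand, $z_r^2\in\g$ kills the $\fn^+$-invariants of $L_*$, since they form a single homogeneous line. Therefore $E\not\cong L_*\oplus L_*$.
\end{proof}

\appendix

\section{Calculations in one pair of variables}\label{gram}

\begin{proof}[Proof of Lemma \ref{one}]
We drop the index $i$. Consider the elements $P_n=y^n$ and $Q_n=xy^{n+1}$ of $\g$. On $\cO\otimes V$, the element $P_n$ acts as $ny^{n-1}\partial_x+\binom n2y^{n-2}\eta$, where $\eta$ is the action of $y^2$ on $V$. By \eqref{onv},
\[
Q_nv=(n+1)\Lambda\,y^n\cdot v,\qquad Q_1(y^n\cdot v)=(2\Lambda-n)\,y^{n+1}\cdot v.
\]
Hence the following elements of $U(\g)$ kill $v$:
\begin{align*}
a_3&=2\Lambda P_3-3P_2Q_1+2P_1Q_2,& b_2&=2(2\Lambda-1)Q_2-3Q_1^2,\\
a_4&=\Lambda P_4-2P_2Q_2+2P_1Q_3,& b_3&=3(\Lambda-1)Q_3-2Q_1Q_2.
\end{align*}
We evaluate the form by moving elements of positive weight to the right, using
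\[
\{x^ay^b,x^cy^d\}=(bc-ad)\,x^{a+c-1}y^{b+d-1}.
\]
Recall that constants are zero in $\g$.

(a) Let $m=2$. In units of $\chi(z^2)$, the Gram matrix of $(P_3,P_2Q_1,P_1Q_2)$ is
\[
\begin{pmatrix}-9&18&18\\18&12\Lambda-12&12\Lambda-18\\18&12\Lambda-18&-27\end{pmatrix}.
\]
For instance, $\tau(P_2)P_1Q_2\tv=6Q_1\tv-6\chi(z^2)P_1v'$. Applying $\tau(Q_1)$ gives $(12\Lambda-18)\chi(z^2)v'$. Thus \eqref{null} yields
\[
0=\la a_3,a_3\ra=-36\Lambda(\Lambda+3)\chi(z^2).
\]
If $\Lambda=0$, then $Q_1v=0$, and $0=\la Q_1,Q_1\ra=-3\chi(z^2)$. This proves (a).

(b) Let $m=3$, so that $z^2\tv=0$. In units of $\chi(z^3)$, the Gram matrices of $(Q_2,Q_1^2)$ and of $(P_4,P_2Q_2,P_1Q_3)$ are
\[
\begin{pmatrix}-8&20\\20&-24\end{pmatrix},\qquad
\begin{pmatrix}-16&64&48\\64&32\Lambda-64&-160\\48&-160&-128\end{pmatrix}.
\]
The pairing of $(Q_3,Q_1Q_2)$ with $(P_3,P_2Q_1,P_1Q_2)$ is
\[
\begin{pmatrix}-12&32&32\\48&-80&16\Lambda-92\end{pmatrix}.
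\]
Therefore the following three expressions vanish:
\begin{align*}
\la a_4,a_4\ra&=-16(\Lambda+4)(\Lambda-8)\,\chi(z^3),\\
\la b_2,b_2\ra&=-8(16\Lambda^2+44\Lambda+1)\,\chi(z^3),\\
\la b_3,a_3\ra&=-8(9\Lambda^2+35\Lambda+2)\,\chi(z^3).
\end{align*}
Suppose that $\chi(z^3)\ne0$. Then $\Lambda\in\{-4,8\}$. For $\Lambda=-4$, the second equation gives $p\mid81$. For $\Lambda=8$, the last two give $p\mid\gcd(1377,858)=3$. Both contradict $p\ge5$.
\end{proof}

\section{Truncated symmetric powers}

The following is known, cf.\ \cite[(8.1)]{Se}. We include a direct argument.

\begin{lem}\label{trunc}
The $\mathfrak{sp}_{2r}$-module $\cO_{N-1}$ is simple, with highest vector $\omega/x_r$.
\end{lem}

\begin{proof}
The monomials are an orthogonal basis for a nondegenerate contravariant form. It suffices to show that a nonzero weight vector $w$ killed by all positive root vectors is a multiple of $\omega/x_r$. Indeed, every nonzero submodule then contains $\omega/x_r$, so its orthogonal complement is zero.

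Up to scalars, the positive root vectors act as
\[
x_i\partial_{y_i},\qquad x_i\partial_{y_j}+x_j\partial_{y_i},\qquad x_i\partial_{x_j}-y_j\partial_{y_i}\qquad(i<j).
\]
By the first family, the $i$-th factor of each monomial in $w$ is $x_i^{p-1-d_i}$ or $x_i^{p-1}y_i^{d_i}$, where $d_i$ is determined by the weight. Let $i$ be minimal with $d=d_i>0$. If $i=r$, we are done. Otherwise write
\[
w=(x_1\cdots x_{i-1})^{p-1}\bigl(x_i^{p-1-d}w_-+x_i^{p-1}y_i^dw_+\bigr).
\]
Here $w_\mp$ involves only indices $j>i$ and has degree $(r-i)(p-1)-1\pm d$. We claim that
\[
x_jw_+=y_jw_+=0=\partial_{x_j}w_-=\partial_{y_j}w_-\qquad\text{for all }j>i.
\]
Given the degrees, this forces $w=0$, a contradiction.

For $d\ge2$, the claim follows directly from the other two families. For $d=1$, they give
\[
\partial_{y_j}w_-=-x_jw_+,\qquad\partial_{x_j}w_-=y_jw_+.
\]
With $\vartheta_j=x_j\partial_{x_j}+y_j\partial_{y_j}$, we deduce $\vartheta_jw_-=0$ and $\vartheta_jw_+=-2w_+$. If $i=r-1$, then $w_-$ has degree $p-1$, so $w_-=0$ and the claim follows. If $i<r-1$, apply $\vartheta_l$ to the equations for $j$, where $l>i$ and $l\ne j$. Both sides then vanish.
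\end{proof}

\end{document}
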